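# A short proof of the two-lists-of-size-two theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Postle and Thomas proved Hutchinson's conjecture that a plane graph is list colorable if two vertices of its outer cycle have lists of size two, the other vertices of that cycle have lists of size three, and all remaining vertices have lists of size five. We give a short, self-contained proof. It rests on one induction, which shows that a simple kind of restriction can be transferred from anywhere on the outer cycle to any prescribed outer edge.

## 1. Introduction

Graphs are finite and simple. Every vertex $v$ has a list $L(v)$ of colors, and a *coloring* is a proper coloring $\varphi$ with $\varphi(v)\in L(v)$ for all $v$. A coloring of an edge means a coloring of its two ends.

**Theorem 1** (Postle and Thomas [3, Theorem 1.3]). *Let $G$ be a plane graph with outer cycle $C$, and let $v_1,v_2\in V(C)$. Suppose that $|L(v_1)|,|L(v_2)|\ge2$, that $|L(v)|\ge3$ for all other $v\in V(C)$, and that $|L(v)|\ge5$ for all $v\notin V(C)$. Then $G$ has a coloring.*

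### Previous work

Theorem 1 strengthens Thomassen's 5-choosability theorem [5]. Hutchinson [1] conjectured it and proved it for outerplanar graphs.

The simplest previous proof known to me is the original one [3]. It analyzes a minimal counterexample to a more technical statement through eight claims. Besides [5], it uses a lemma derived from Thomassen's characterization of the non-extendable precolorings of a three-vertex outer path [6, Lemma 1 and Theorem 3]. Postle and Thomas later proved a more general theorem [4], by a longer argument that also relies on [6].

### What is new

A vertex or edge is *outer* if it is incident with the outer face. The lists of a plane graph are *standard* if every outer vertex has at least three colors and every other vertex has at least five.

A *ban* on a subgraph $K$ is a single condition of one of the following forms, where $a,b$ are arbitrary colors:

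- a *vertex ban* $\varphi(y)\ne a$, where $y$ is a vertex of $K$;
- an *edge ban* $\{\varphi(x),\varphi(y)\}\ne\{a,b\}$, where $xy$ is an edge of $K$.

In particular, a ban on an edge may be a vertex ban at one of its ends.

**Theorem 2** (transfer of bans). *Let $G$ be a plane graph with outer cycle $C$ and standard lists, and let $e$ be an edge of $C$. For every ban $B$ on $C$ there is a ban $B'$ on $e$ such that every coloring of $e$ obeying $B'$ extends to a coloring of $G$ obeying $B$.*

Theorem 2 and the resulting proof of Theorem 1 are, to my knowledge, new. The proof uses nothing from [6]. It needs no analysis of wheels or short separating cycles, and it handles all chords in one step. The only earlier coloring theorem it uses is that of [5], whose short proof is included.

Two ingredients come from Postle and Thomas. Deleting an outer path whose lists share two colors is their generalization of Thomassen's reduction; it appears in [3] and is called the *democratic reduction* in [4]. Also, the sets of colorings excluded by our two kinds of ban have the shapes of the *dictatorships* and *democracies* of [4]. These shapes also occur in Nevin's work on precolored paths [2]. Whereas [4] propagates a set of colorings that are attainable, we propagate an upper bound on the set of colorings that fail.

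## 2. Preliminaries

We use three routine operations.

**Splitting.** A chord $h$ of the outer cycle splits a plane graph into two *sides* that intersect in $h$. Each side has fewer vertices and has an outer cycle through $h$. Standard lists remain standard on each side.

**Closing up.** Let $H$ be a plane graph with at least three vertices and an outer edge $e$. We can add edges so that the outer face is bounded by a cycle through $e$, without changing the set of outer vertices.

To do so, put a new vertex $z$ in the outer face. Join it to the ends of $e$ to form a triangular face, and then to all other outer vertices. Extend the result to a simple triangulation. This adds no further edge at $z$, since $z$ is already adjacent to all outer vertices of $H$. Now delete $z$ and take the face that contained it as the outer face.

**Deleting.** Let $G$ have outer cycle $C$ and standard lists, let $P$ be a subpath of $C$, and let $A$ be a set of two colors. Write $G(P,A)$ for the graph $G-V(P)$, with $A$ removed from the list of each vertex that is *not on $C$* and has a neighbor in $P$. Those vertices become outer, so the lists of $G(P,A)$ are standard.

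**Lemma 3** (Thomassen [5]). *In a plane graph $G$ with standard lists, every coloring $\varphi$ of an outer edge $pq$ extends to a coloring of $G$.*

*Proof* (Thomassen). Use induction on $|V(G)|$, the case of two vertices being trivial. By closing up, assume that $G$ has an outer cycle $C$ through $pq$. If $C$ has a chord, color the side containing $pq$, and then extend the coloring of the chord to the other side.

Otherwise let $y\ne p$ be the neighbor of $q$ on $C$, and let $x\ne q$ be the other neighbor of $y$ on $C$. Choose a two-element set $A\subseteq L(y)\setminus\{\varphi(q)\}$. Extend $\varphi$ to $G(y,A)$ by induction, and give $y$ a color from $A\setminus\{\varphi(x)\}$. ∎

## 3. Proof of Theorem 2

Take a counterexample with as few vertices as possible, and write $e=pq$. Call a coloring of $e$ *bad* if it does not extend to a coloring of $G$ obeying $B$. For a contradiction, it suffices to find a ban on $e$ that every bad coloring violates.

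**Step 1: $C$ has no chord.** Suppose that a chord $h$ has sides $G_1$ and $G_2$, with $e$ in $G_1$. If $B$ is a ban on the outer cycle of $G_1$, transfer it to $e$ within $G_1$, by minimality. The resulting ban works for $G$, because every coloring of $h$ extends to $G_2$ by Lemma 3.

Otherwise $B$ is a ban on the outer cycle of $G_2$. Transfer it to $h$ within $G_2$, and transfer the resulting ban to $e$ within $G_1$. Again we obtain a ban that works for $G$, a contradiction.

**Step 2: deleting a path.** If $B$ is a ban on $e$, then $B'=B$ works by Lemma 3. So $B$ involves a vertex $y\notin\{p,q\}$.

Given a neighbor $x$ of $y$ on $C$, walk along $C$ from $y$ in the direction away from $x$, and stop at the first vertex in $\{p,q\}$. Call this vertex $r(x)$. The walk does not contain $x$, because it stops before the other end of $e$.

> **Claim.** Let $x$ be a neighbor of $y$ on $C$, and let $A\subseteq L(y)$ have size two. Suppose that, whatever color $x$ receives, we can satisfy $B$ by giving $y$ a color in $A$ different from that of $x$. Then every bad coloring gives $r(x)$ a color in $A$.

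*Proof.* Let $t$ be the first vertex of the walk such that $t=r(x)$ or $A\not\subseteq L(t)$. Let $P$ be the part of the walk before $t$. Then $P$ starts at $y$, avoids $p,q,x$, and all its lists contain $A$. Put $H=G(P,A)$. We first observe:

$$\text{Every coloring of $H$ with $\varphi(t)\notin A$ extends to a coloring of $G$ obeying $B$.}\tag{$*$}$$

Indeed, color $y$ as in the hypothesis, and alternate the two colors of $A$ along $P$. There is no conflict with a vertex off $C$, by the definition of $H$. Since $C$ has no chord, the only other edges to check are the edges of $P$, the edge $xy$, and the edge from the last vertex of $P$ to $t$. All of these are properly colored.

Suppose that $t\ne r(x)$. Then $|A\cap L(t)|\le1$, so a single vertex ban at $t$ guarantees $\varphi(t)\notin A$. The graph $H$ contains the three outer vertices $p,q,t$ and is smaller than $G$. Close it up and transfer this ban to $e$, by minimality. By $(*)$ the resulting ban works for $G$, a contradiction.

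Hence $t=r(x)$. A coloring of $e$ with $\varphi(t)\notin A$ extends to $H$ by Lemma 3, so by $(*)$ it is not bad. This proves the Claim.

**Step 3: applying the Claim twice.**

*Suppose that $B$ is a vertex ban $\varphi(y)\ne a$.* Choose a two-element set $A\subseteq L(y)\setminus\{a\}$. The Claim applies to both neighbors $x$ of $y$ on $C$, and these give $r(x)=p$ and $r(x)=q$. So every bad coloring has $\{\varphi(p),\varphi(q)\}=A$, and the edge ban $\{\varphi(p),\varphi(q)\}\ne A$ works.

*Suppose that $B$ is an edge ban $\{\varphi(x),\varphi(y)\}\ne\{a,b\}$.* Choose distinct colors $c,d,d'\in L(y)$ with $c\notin\{a,b\}$. The Claim applies to $x$ and $A=\{c,d\}$: give $y$ the color $c$, unless $x$ has color $c$, in which case give it $d$. Either way $c$ appears on $xy$, so $B$ is obeyed. Likewise the Claim applies to $x$ and $\{c,d'\}$. So every bad coloring has
$$\varphi(r(x))\in\{c,d\}\cap\{c,d'\}=\{c\},$$
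and the vertex ban $\varphi(r(x))\ne c$ works.

In both cases we have a contradiction. ∎

## 4. Proof of Theorem 1

We may assume $v_1\ne v_2$, since otherwise any other vertex of $C$ can serve as $v_2$. Add a new color $\star$ to $L(v_1)$ and $L(v_2)$, making the lists standard. Choose an edge $e=v_1w$ of $C$ with $w\ne v_2$. By Theorem 2, transfer the ban $\varphi(v_2)\ne\star$ to a ban $B'$ on $e$.

Color $v_1$ from its original list, avoiding the banned color if $B'$ is a vertex ban at $v_1$. Now $B'$ excludes at most one color at $w$, and the color of $v_1$ excludes at most one more. Since $|L(w)|\ge3$, we obtain a coloring of $e$ obeying $B'$. It extends to a coloring of $G$ with $\varphi(v_2)\ne\star$, and this coloring uses only the original lists. ∎

## Appendix: the auxiliary form in [3]

The proof of Theorem 1 is complete. For the sake of their induction, Postle and Thomas also allow $v_1$ to be replaced by a path [3, Theorem 3.1]. That statement follows from Theorem 2 as well.

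**Proposition 4.** *Let $G$ be a plane graph with outer cycle $C$, let $P$ be a subpath of $C$ with at least two vertices, and let $u\in V(C)\setminus V(P)$. Suppose that all vertices of $P$ have the same two-element list $A$, that $|L(u)|\ge2$, and that all other lists have the standard sizes. Suppose also that $u$ is not adjacent to an internal vertex of $P$, and that no chord with an end in $P$ separates a vertex of $P$ from $u$. Then $G$ has a coloring, unless $L(u)=A$ and $V(P)\cup\{u\}$ induces an odd cycle.*

*Proof.* By hypothesis, every chord with an end in $P$ has a side containing both $P$ and $u$. The other side can be colored last by Lemma 3, in which the list sizes of the two precolored vertices are irrelevant. So we may assume that no chord has an end in $P$.

If $V(C)=V(P)\cup\{u\}$, color $C$, which is possible outside the exceptional case. Then extend the color of $u$ to $G(P,A)$ by Lemma 3, applied to a temporary pendant outer edge at $u$.

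Otherwise $C-V(P)$ contains an edge. Add a new color to $L(u)$, and let $B$ ban it at $u$. While the outer cycle has a chord, discard the side not containing $P$. This is justified by Lemma 3 if $B$ is a ban on the retained side; if not, first transfer $B$ to the chord by Theorem 2. We may therefore assume that $C$ is chordless and that $B$ is a ban on an edge $e=pq$ of $C-V(P)$.

Extend $P$ to a maximal subpath $Q$ of $C-\{p,q\}$ whose lists all contain $A$, and put $H=G(Q,A)$. As in $(*)$, a coloring of $H$ extends to $G$ if one of the two neighbors of $Q$ on $C$ has a color outside $A$.

If these neighbors are $p$ and $q$, let $B'$ be the ban $\{\varphi(p),\varphi(q)\}\ne A$. Otherwise one of them, $t\notin\{p,q\}$, has $|A\cap L(t)|\le1$. In that case close up $H$, and obtain $B'$ by transferring to $e$ a vertex ban that guarantees $\varphi(t)\notin A$. In both cases, by Lemma 3 or Theorem 2 respectively, every coloring of $e$ obeying $B'$ extends to $G$.

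Finally, some coloring of $e$ obeys both $B$ and $B'$. Two vertex bans leave its ends with lists of sizes at least $1$ and $3$, or at least $2$ and $2$. If one of the bans is an edge ban, it excludes at most two colorings, while at least four colorings obey the other ban. ∎
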